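# Rough Solutions of the Einstein Constraint Equations with Square-Integrable Connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct asymptotically Euclidean solutions of the vacuum Einstein constraint equations with metrics in $H^s_{\rm loc}$ for every $s\ge1$ and in every dimension $n\ge3$. The earlier hypothesis $s>n/2$ is replaced by a Dini condition on the metric, which holds for instance under Hölder continuity. The conformal method yields all maximal solutions in this class, and each is a limit in $H^s\times H^{s-1}$ of smooth solutions. The approximation theorem extends to non-maximal solutions under a local bound on the mean curvature that is automatic for $s\ge n/2$.

## 1. Introduction

An initial data set for the vacuum Einstein equations is a Riemannian manifold $(M,g)$ of dimension $n\ge3$ with a symmetric $(0,2)$-tensor $K$, which becomes the second fundamental form of $M$ in spacetime. The Gauss and Codazzi equations force the data to satisfy the constraints
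$$R-|K|^2+\tau^2=0,\qquad \operatorname{div}K-d\tau=0,\tag{1.1}$$
where $R$ is the scalar curvature and $\tau=\operatorname{tr}_gK$. These equations make sense as distributions when $g$ is continuous and $\partial g$ and $K$ are locally square-integrable [GT87]. For any class of weak solutions one would like to construct its members and to know whether they are limits of smooth solutions. The second question arises whenever an estimate for smooth data is to be applied to rough data.

Maxwell [Ma06] answered both questions for maximal ($\tau=0$), asymptotically Euclidean (AE) data in $H^s_{\rm loc}\times H^{s-1}_{\rm loc}$ with $s>n/2$. Later work treated compact manifolds [Ma05], non-constant mean curvature in $W^{s,p}$ spaces [HNT09, BH15], and the manifold structure of the solution set [Ba05, De20]. All of these results lie above the scaling threshold $sp=n$.

More is known about the inequality $R\ge0$. Lee, Litzinger and Simon [LLS26] approximate metrics in $L^\infty\cap W^{1,n}$ that satisfy it by smooth ones that do. In high dimensions this fails for bounded metrics in $W^{1,p}$ with $p<n$ [CFZ24]. LeFloch [Le26] proves a three-dimensional positive mass theorem for a class of $H^1$ metrics that includes those of Dini mean oscillation. These results do not produce solutions of (1.1).

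In this paper we lower the Sobolev exponent to $s\ge1$ in every dimension. Write $(f)_B$ for the mean of $f$ on a ball $B$, and let $\langle x\rangle$ be a positive weight equal to $|x|$ near infinity. In place of $s>n/2$ it is enough to assume that, for some $\rho<0$ and some summable sequence $\omega_j$,
$$\big(|g-(g)_B|\big)_B+r^2(\tau^2)_B\le\omega_j\langle x\rangle^\rho\tag{1.2}$$
for all balls $B$ in a fixed finite atlas with centre $x$ and radius $r=2^{-j}\langle x\rangle$. Locally, this holds if $g$ is Hölder or Dini continuous and $\tau\in L^q$ with $q>n$. It is automatic when $s>n/2$. At the scaling exponent $s=n/2$ the bound on $\tau$ is still automatic, and the bound on $g$ holds in the critical Besov space $B^{n/2}_{2,1}$.

Maximal solutions are constructed by the conformal method. One looks for them in the form $(\phi^{4/(n-2)}g,\phi^{-2}\sigma)$, where $\sigma$ is trace-free and $\phi\to1$ at infinity. The constraints become $\operatorname{div}\sigma=0$ and the Lichnerowicz equation
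$$-c_n\Delta\phi+R\phi=|\sigma|^2\phi^{-q},\qquad c_n=\tfrac{4(n-1)}{n-2},\quad q=\tfrac{3n-2}{n-2}.\tag{1.3}$$
The York decomposition supplies such transverse-traceless tensors $\sigma$. The Cantor–Brill condition states that (1.3) is solvable exactly when the Yamabe invariant $\lambda_g$ is positive.

Our main results, valid for all $s\ge1$, are the following.

- Every AE solution in $H^s\times H^{s-1}$ satisfying (1.2) is a limit of smooth solutions in the same weighted norms, with uniform convergence of the metrics. Maximal solutions are limits of maximal ones (Theorem 7.2).
- The York decomposition and the Cantor–Brill condition hold at this regularity, and the conformal method produces every maximal solution in the class (Theorems 5.2 and 6.2, Corollary 6.3).
- For $1\le s<n/2$ the class contains solutions with $K\notin L^n_{\rm loc}$. For $s=1$ it contains solutions with $K\notin L^p_{\rm loc}$ for every $p>2$ (Proposition 6.4).

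For $s>n/2$ the first statement contains the approximation theorem of [Ma06] and removes its hypothesis $\tau=0$.

When $s<n/2$, products of first derivatives of $g$ need not belong to $H^{s-2}$, so (1.1) cannot be treated perturbatively in Sobolev spaces. The remedy is that the Hamiltonian constraint itself bounds $K$, and the connection in a suitable gauge, in a Morrey space. The sign responsible for this, in harmonic coordinates, was used by Bartnik [Ba86] near the flat metric. LeFloch [Le26] used it locally to obtain a Sobolev multiplier bound from $R\ge0$, and our Lemma 4.4 is a variant of that estimate. Harmonic coordinates change the smooth structure, so we transfer the bound to the torsion of a global orthonormal coframe. The coframe can then be mollified in the original coordinates with no loss in $H^s$.

Sections 2 and 3 contain the function spaces and the linear theory, and Section 4 constructs the coframe. Section 5 proves a unique continuation result by adapting the blow-up argument of [Ma06], and deduces the York decomposition. Section 6 solves the Lichnerowicz equation. Section 7 proves the approximation theorem, using a finite-dimensional correction in the manner of Corvino and Schoen [CS06].

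## 2. Weighted Sobolev and Morrey Spaces

Let $\Pi_j$, $j\ge0$, be the inhomogeneous Littlewood–Paley projections on $\mathbb R^n$. Put $S_j=\sum_{i\le j}\Pi_i$ and $\Lambda=(1-\Delta)^{1/2}$.

A *modulus* is a summable sequence of positive numbers with $2^{-1/2}\le\omega_{j+1}/\omega_j\le2^{1/2}$. A nonzero summable sequence $c_j\ge0$ is bounded by the modulus $\sum_i2^{-|i-j|/2}c_i$. In particular, every modulus $\omega$ admits a larger one $\omega'$ with $\omega_j/\omega_j'\to0$. Given a modulus, we define
$$\|V\|_{\mathcal M}=\sup 2^{-j}\omega_j^{-1/2}(|V|^2)_B^{1/2},\qquad \|f\|_{\mathcal B^k}=\sup 2^{jk}\omega_j^{-1}\|\Pi_jf\|_{L^\infty},$$
$$\|h\|_{\mathcal C}=\|h\|_{\mathcal B^0}+\sup\omega_j^{-1/2}\big(|h-(h)_B|^2\big)_B^{1/2}.$$
The suprema are over $j\ge0$ and balls $B$ of radius $2^{-j}$. We set $\mathcal M^k=\Lambda^{-k}\mathcal M$.

These are Morrey, Besov and Campanato norms, and they have the usual properties.

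- Elements of $\mathcal B^0$ are bounded and continuous. Bounded Lipschitz functions lie in $\mathcal C$, and $L^\infty\subset\mathcal M\cap\mathcal B^{-1}$.
- Fourier multipliers with symbols in $S^0$ are bounded on all these spaces. For $\mathcal M$ and $\mathcal C$ this is Peetre's argument [Pe66]: use the $L^2$ bound on $2B$ and kernel bounds on the dyadic shells outside it. The shells can be summed because $\omega_{j-l}\le2^{l/2}\omega_j$.
- Consequently $\mathcal M^1=\{u:u,\partial u\in\mathcal M\}$ and $\mathcal M^{-1}=\mathcal M+\partial\mathcal M$. By Poincaré's inequality, $\mathcal M^1\cap\mathcal B^0\subset\mathcal C$.
- Smooth cutoffs and smooth changes of coordinates preserve the spaces. For $\mathcal B^k$ this follows by real interpolation between the Zygmund spaces of orders $k\pm1$.

We also use the Moser estimates [BCD11, §2.8]. For $s>0$ and smooth $F$ with $F(0)=0$,
$$\|fh\|_{H^s}\lesssim\|f\|_{L^\infty}\|h\|_{H^s}+\|f\|_{H^s}\|h\|_{L^\infty},\qquad\|F(h)\|_{H^s}\le C(\|h\|_{L^\infty})\|h\|_{H^s}.$$

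**Lemma 2.1.** *Let $s\ge1$ and $[V]^2=\sum_j2^{-2j}\sup_B(|V|^2)_B$, so that $[V]\lesssim\|V\|_{\mathcal M}$.*

1. $\|Vf\|_{H^{-1}}\lesssim[V]\|f\|_{L^2}$ *and* $\|Vu\|_{L^2}\lesssim[V]\|u\|_{H^1}$.
2. $\|VW\|_{\mathcal M^{-1}}+\|VW\|_{\mathcal B^{-2}}\lesssim\|V\|_{\mathcal M}\|W\|_{\mathcal M}$, *and*
$$\|VW\|_{H^{s-2}}\lesssim\|V\|_{\mathcal M}\|W\|_{H^{s-1}}+\|V\|_{H^{s-1}}\|W\|_{\mathcal M}.$$
3. $\|hV\|_{H^{s-1}}\lesssim\|h\|_{L^\infty}\|V\|_{H^{s-1}}+\|h\|_{H^s}\|V\|_{\mathcal M}$, *and*
$$\|hV\|_{\mathcal B^{-1}}\lesssim\|h\|_{L^\infty}\|V\|_{\mathcal B^{-1}}+\|h\|_{\mathcal C}\|V\|_{\mathcal M}.$$
4. *$\mathcal C$ is an algebra, and $\|F(h)\|_{\mathcal C}\le C(\|h\|_{\mathcal C})\|h\|_{\mathcal C}$ for smooth $F$ with $F(0)=0$.*

*Proof:* The function $\Theta_j(x)=2^{jn}(1+2^j|x|)^{-n-2}$ dominates the kernels of $\Pi_j$ and $S_j$. Let $m_j=\sup_B(|V|^2)_B$, so $m_j\le2^{2j}\omega_j\|V\|_{\mathcal M}^2$. Since $\Theta_j*|V|^2\lesssim m_j$, the Cauchy–Schwarz inequality gives
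$$|\Pi_j(Vf)|^2\lesssim m_j\,\Theta_j*|f|^2,\qquad\|\Pi_j(Vf)\|_{L^2}\lesssim m_j^{1/2}\|f\|_{L^2},\qquad\|S_jV\|_{L^\infty}\lesssim m_j^{1/2}.\tag{2.1}$$
Summation and duality give claim 1. The first inequality in (2.1) gives the $\mathcal B^{-2}$ bound in claim 2.

For the $\mathcal M^{-1}$ bound, fix $B$ of radius $2^{-j}$. By claim 1, $\|\Lambda^{-1}(1_{2B}VW)\|_{L^2}\lesssim\|V\|_{\mathcal M}\|W\|_{L^2(2B)}$, which has the required size. The kernel of $\Lambda^{-1}$ is $O(|x|^{1-n})$ and decays exponentially. So the remainder is bounded on $B$ by $\|V\|_{\mathcal M}\|W\|_{\mathcal M}$ times $\sum_{i\le j}2^i\omega_i\lesssim2^j\omega_j$.

For the Sobolev bounds write $f^>=f-S_{j-4}f$. By frequency support,
$$\Pi_j(fV)=\Pi_j(fV^>)+\Pi_j(f^>S_{j-4}V).$$
With $f=W$, (2.1) bounds the $L^2$ norm of this expression by
$$2^j\omega_j^{1/2}\big(\|W\|_{\mathcal M}\|V^>\|_{L^2}+\|V\|_{\mathcal M}\|W^>\|_{L^2}\big).$$
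Claim 2 follows because $\|V^>\|_{L^2}\lesssim2^{-j(s-1)}\|V\|_{H^{s-1}}$ and $\omega$ is summable. With $f=h$ the bound is $\|h\|_{L^\infty}\|V^>\|_{L^2}+2^j\|V\|_{\mathcal M}\|h^>\|_{L^2}$. Square-summation gives the first part of claim 3 for $s>1$, and the case $s=1$ is trivial.

Finally, let $B$ have centre $x$ and radius $2^{-j}$, and let $c=(h)_B$. Comparing the means on the balls $2^lB$ gives
$$(\Theta_j*|h-c|^2)(x)\lesssim\omega_j\|h\|_{\mathcal C}^2.$$
The second part of claim 3 now follows from $\Pi_j(hV)=c\,\Pi_jV+\Pi_j((h-c)V)$ and (2.1). For $j\ge1$, Taylor's theorem gives
$$\Pi_jF(h)(x)=F'(c)\Pi_jh(x)+O\big((\Theta_j*|h-c|^2)(x)\big).$$
The oscillation of $F(h)$ is controlled by that of $h$, so the estimate in claim 4 follows. Taking $F(h_1,h_2)=h_1h_2$ gives the algebra property. $\square$

The constant in claim 1 becomes small at small scales. If $r=2^{-l}$, then
$$[rV(x_0+r\,\cdot)]^2\le\|V\|_{\mathcal M}^2\sum_{j\ge l}\omega_j.\tag{2.2}$$

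From now on $M$ is connected and, outside a compact set, is a finite union of ends. Each end is identified with the exterior of a ball in $\mathbb R^n$. We fix a smooth metric $\bar g$ that is Euclidean near infinity, and write $D$ for its connection.

A *system of cells* consists of charts $\psi_\nu$ defined near $\overline{B_4}$, scales $r_\nu$, and a partition of unity $\chi_\nu$. Each $\chi_\nu$ is supported in $\psi_\nu(B_1)$, with uniformly bounded derivatives in that chart. Finitely many cells are arbitrary and have $r_\nu=1$. The remaining *far cells* are $\psi_\nu(x)=x_\nu+r_\nu x$ in end coordinates, with $r_\nu=|x_\nu|/8$ and boundedly many centres in each dyadic annulus. For any of the spaces $X$ above we set
$$\|u\|_{X_\delta}^2=\sum_\nu r_\nu^{-2\delta}\|(\chi_\nu u)\circ\psi_\nu\|_X^2,$$
taking tensor components in end coordinates on far cells. Different systems give equivalent norms. The space $H^s_\delta$ is that of [Ma06], and its dual is $H^{-s}_{-n-\delta}$.

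**Definition 2.2.** *A pair $(g,K)$ is AE of class $H^s_\delta$ if $g$ is a continuous metric, $g-\bar g\in H^s_\delta$ and $K\in H^{s-1}_{\delta-1}$. It is Dini if moreover $g-\bar g\in\mathcal C_\rho$ and $\tau\in\mathcal M_{\rho-1}$ for some modulus and some $\rho<0$.*

**Remark.** Condition (1.2) implies that the data are Dini, with a larger $\rho<0$. Indeed, a modulus that bounds the mean oscillation of a bounded function $h$ also bounds $\|\Pi_jh\|_{L^\infty}$ and $(|h-(h)_B|^2)_B$, up to constants.

For $s>n/2$, (1.2) follows from Sobolev embedding. For $s=n/2$ we use
$$2^{-2j}(\tau^2)_B\lesssim2^{-2j}\|S_j\tau\|_{L^\infty}^2+2^{j(n-2)}\|\tau-S_j\tau\|_{L^2}^2.$$
The sum of the right side over $j$ is controlled by $\|\tau\|_{H^{n/2-1}}^2$. Adding these sequences over the cells, with weights, produces the required modulus. The same inequality for $\partial g$, combined with Poincaré's inequality, handles metrics in $B^{n/2}_{2,1}$.

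Fix $s\ge1$, a modulus, and weights $2-n<\delta\le\rho<0$. For $k=-1,0,1$, let $\mathcal A$, $Z^k$ and $Y^k$ be the closures of $C_c^\infty(M)$ in
$$H^s_\delta\cap\mathcal C_\rho,\qquad H^{s-1+k}_{\delta-1+k}\cap\mathcal M^k_{\rho-1+k},\qquad H^{s-1+k}_{\delta-1+k}\cap\mathcal M^k_{\rho-1+k}\cap\mathcal B^{k-1}_{\rho-1+k},$$
respectively. Thus $Y^k\subset Z^k$ and $Y^1\subset\mathcal A$, while elements of $Z^1$ may be unbounded. If $s>n/2$, $\rho=\delta$ and $\omega_j=2^{-\epsilon j}$ with $\epsilon$ small, all of these are the corresponding weighted Sobolev spaces.

**Lemma 2.3.**

1. *Multiplication is continuous as a map*
$$\mathcal A\times\mathcal A\to\mathcal A,\quad\mathcal A\times Z^0\to Z^0,\quad\mathcal A\times Y^0\to Y^0,\quad Z^0\times Z^0\to Y^{-1}.$$
*For every $\delta'$ and $k=0,1$, it is also continuous as a map $Z^0\times H^k_{\delta'}\to H^{k-1}_{\delta'+\rho-1}$.*
2. *Let $F(x,h)$ be smooth, and independent of $x$ near infinity. Then $h\mapsto F(\cdot,h)-F(\cdot,0)$ is a smooth map into $\mathcal A$ on the set of $h\in\mathcal A$ with values in the domain of $F$. The same holds for $Y^1$.*
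3. *Multiplication by an element of $C_c^\infty$ is compact from $Z^k$ to $Y^{k-1}$ for $k=0,1$.*

*Proof:* Claim 1 follows by summing Lemma 2.1 and the Moser estimates over the cells. Claim 2 then follows from Taylor's formula and the chain rule. For claim 3, (2.1) shows that in each cell the operator $1-S_j$ has norm $O(2^{-j}\omega_j^{-1/2})$ between the two spaces, and this tends to zero. The operator $S_j$ is compact on functions with fixed compact support. $\square$

## 3. Elliptic Operators with Morrey Coefficients

The operators we need act on sections of tensor bundles, and have the following form.

**Definition 3.1.** *An operator $\mathcal P$ is admissible if*
$$\langle\mathcal Pu,\xi\rangle=\int_M A(Du,D\xi)+F_1(u,D\xi)+F_2(Du,\xi)+F_0(u,\xi)\;dV_{\bar g},$$
*with coefficients as follows. The field $A$ differs by an element of $\mathcal A$ from a smooth field with constant components near infinity, and it satisfies the Legendre–Hadamard condition uniformly. The coefficients $F_1,F_2$ lie in $Z^0$, and $F_0$ is a finite sum of products of two elements of $Z^0$.*

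We write $\mathcal P_0$ for the operator with $F_0=F_1=F_2=0$. The formal adjoint $\mathcal P^*$ is again admissible.

**Lemma 3.2.** *Let $L$ be a homogeneous second-order elliptic system with constant coefficients on $\mathbb R^n$, and let $G$ be its fundamental solution of degree $2-n$. For $\delta\in(2-n,0)$, convolution with $G$ is bounded as a map*
$$H^{t-2}_{\delta-2}\to H^t_\delta,\qquad\mathcal M^{-1}_{\delta-2}\to\mathcal M^1_\delta,\qquad\mathcal B^{-2}_{\delta-2}\to\mathcal B^0_\delta.$$
*The bounds are uniform on compact sets of such $L$.*

*Proof:* Decompose $f$ into pieces $f_j$ supported in dyadic annuli, and let $b_j$ be $2^{2j}$ times the unweighted norm of $f_j(2^j\cdot)$. On the $i$-th annulus, the rescaled norm of $G*f_j$ is at most a constant times
$$b_j\min\big(1,2^{(2-n)(i-j)}\big).$$
For neighbouring annuli this holds because $G$ is the kernel of a multiplier in $S^{-2}$ plus a smooth function. For the others it follows by differentiating $G$. After multiplication by $2^{-\delta(i-j)}$, the minimum is summable in $i-j$. Young's inequality finishes the proof. $\square$

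**Proposition 3.3.** *Let $X^k$ be $Y^k$, $Z^k$, or $H^k_{\delta'-1+k}$ with $\delta'\in(2-n,0)$. Then $\mathcal P_0:X^1\to X^{-1}$ is Fredholm with index $0$.*

*Proof:* First suppose that $f=Lu+\partial(h\,\partial u)$ on $\mathbb R^n$, where $h\in\mathcal A$ has small supremum. By Lemma 3.2, the perturbation can be absorbed in the norms of $H^1_{\delta'}$ and $\mathcal M^1_\rho$. By Lemma 2.1(3), it can be absorbed in the norms of $H^s_\delta$ and $\mathcal B^0_\rho$ up to a multiple of $\|u\|_{\mathcal M^1_\rho}$, which has just been estimated. Hence $\|u\|_{X^1}\lesssim\|f\|_{X^{-1}}$.

The coefficient $A$ is continuous and has a limit on each end. So there is a finite partition of unity such that this estimate applies to each piece of $u$. The commutators, and the terms coming from $D-\partial$, have the forms $\operatorname{div}(Abu)$ and $bA\,Du$ with $b\in C_c^\infty$. They are compact by Lemma 2.3(3) or Rellich's theorem. Thus $\mathcal P_0$ has closed range and finite-dimensional kernel.

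The Legendre–Hadamard condition is convex, so $\mathcal P_0$ is joined to $D^*D$ through operators of the same kind. It therefore suffices to show that $D^*D$ is an isomorphism. An element $u$ of its kernel is smooth, tends to zero at infinity, and has $|u|^2$ subharmonic, so $u=0$. For $f\in C_c^\infty$, the Lax–Milgram lemma and the Sobolev inequality give a smooth solution of $D^*Du=f$ in $L^{2n/(n-2)}$. Its components are harmonic near infinity, so $u=O(|x|^{2-n})$, with corresponding bounds on derivatives. Hence $u\in X^1$, and the closed range is dense. $\square$

**Proposition 3.4.** *Let $\mathcal P$ be admissible.*

1. *For $\delta'\in(2-n,0)$, the map $\mathcal P:H^1_{\delta'}\to H^{-1}_{\delta'-2}$ is Fredholm with index $0$. Its kernel, denoted $\ker\mathcal P$, does not depend on $\delta'$.*
2. *Suppose that $X^k=Y^k$ and $F_1\in Y^0$. Alternatively, suppose that $X^k=Y^k\times Z^k$, that $A$ is block diagonal, that $F_0$ and $F_1$ act only on the first component of $u$, and that the part of $F_1$ in the first equation lies in $Y^0$. Then $\mathcal P:X^1\to X^{-1}$ is Fredholm with index $0$, and its range is the annihilator of $\ker\mathcal P^*$.*

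*In particular, if $\ker\mathcal P=0$, all of these maps are isomorphisms.*

*Proof:* In each case, Lemma 2.3(1) shows that $\mathcal P-\mathcal P_0$ depends continuously in norm on its coefficients. It is compact when they lie in $C_c^\infty$, and hence in general. Proposition 3.3 gives the statements about the index.

Let $u\in H^1_{\delta'}$ satisfy $\mathcal Pu=0$. Let $\zeta$ be a cutoff to one end, and let $L$ be the principal part at infinity on that end. By Lemma 2.3(1), $L(\zeta u)\in H^{-1}_{\delta'+\rho-2}$. Since $\zeta u=G*L(\zeta u)$, Lemma 3.2 improves the weight of $u$ by $|\rho|$, as long as it stays above $2-n$. Iteration proves claim 1.

By duality, $\ker\mathcal P$ and $\ker\mathcal P^*$ have the same dimension $d$. The kernel of $\mathcal P$ on $X^1$ has dimension at most $d$, so its range has codimension at most $d$. On the other hand, $\ker\mathcal P^*$ supplies $d$ independent continuous functionals on $X^{-1}$ that vanish on the range. This proves claim 2. $\square$

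## 4. Coframes and the Hamiltonian Constraint

Let $g$ be continuous and in $H^1_{\rm loc}$, and let $K\in L^2_{\rm loc}$. We interpret (1.1) using the formulas
$$\int Rf\,dV=\int\Big[\big(g^{ij}\Gamma^k_{jk}-g^{jk}\Gamma^i_{jk}\big)\partial_if+fg^{ij}\big(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\big)\Big]dV,\tag{4.1}$$
$$\int(\operatorname{div}K-d\tau)(X)\,dV=-\int\langle K-\tau g,\nabla X\rangle\,dV,$$
where $f$ is supported in a chart. The right sides are continuous under convergence of $g,f,X$ in $C^0\cap H^1$ and of $K$ in $L^2$. We may therefore use compactly supported test fields in $C^0\cap H^1$. Moreover, identities between such first-order expressions extend from smooth fields by approximation. This applies to the conformal transformation laws, to changes of coordinates of class $C^1\cap H^2$, and to (4.2) below.

Let $E$ denote $TM$ with the metric $\bar g$ and the connection $D$. A *coframe* is an isomorphism $e:TM\to E$. It determines the metric $g=e^*\bar g$ and the torsion $T=d^De$, the exterior derivative of $e$ as an $E$-valued 1-form.

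**Definition 4.1.** *Let $\mathcal E$ be the set of coframes $e$ such that $e-I$ lies in the closure of $C_c^\infty$ for the norm $\|h\|_{\mathcal A}+\|d^Dh\|_{Y^0}$. A metric is admissible if it equals $e^*\bar g$ for some $e\in\mathcal E$.*

The set $\mathcal E$ is open in an affine Banach space. Note that the Morrey bound is imposed only on the exterior derivative of $e$. If $v\in Y^1$ and $v>-1$, then $(1+v)e\in\mathcal E$ for every $e\in\mathcal E$, because $d^D(ve)=dv\wedge e+vT$.

Let $\bar e_a$ be a local orthonormal frame of $E$, and put $e_a=e^{-1}\bar e_a$. The Levi-Civita connection of $g$, transported to $E$, is $D+\Omega$. Here $\Omega$ is the unique skew solution of $\Omega\wedge e=-T$, so it is linear in $T$ with coefficients smooth in $e$. Write $\Omega_a=\Omega(e_a)$ and
$$\mathsf t(T)=\sum_{a,b}\langle T(e_a,e_b),\bar e_a\rangle e_b=e^{-1}\sum_a\Omega_a\bar e_a.$$
If $\bar F$ is the curvature of $D$, then $D+\Omega$ has curvature $\bar F+d^{D+\Omega}\Omega-\Omega\wedge\Omega$. Contracting gives
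$$R=2\operatorname{div}_g\mathsf t(T)+|\mathsf t(T)|^2-\sum_{a,b}\langle\Omega_a\bar e_b,\Omega_b\bar e_a\rangle+\sum_{a,b}\langle\bar F(e_a,e_b)\bar e_b,\bar e_a\rangle.\tag{4.2}$$

We represent $K$ by $k=K(e^{-1}\cdot,e^{-1}\cdot)$, so that $\tau=\operatorname{tr}k$, and we put $\pi=k-\tau\bar g$ and $U=(T,k)$. Test the constraints against a function $N$ and a vector field $e^{-1}X$, and let $\xi=(N,X)$. The result is
$$\langle\Phi(e,k),\xi\rangle=\int\Big[-2\,dN(\mathsf t(T))-\sum_{a,b}\pi_{ab}\langle D_{e_a}X,\bar e_b\rangle+\mathsf b_e(U,U,\xi)+\mathsf c_eN\Big]dV_g.\tag{4.3}$$
Here $\mathsf b_e$ is trilinear, and $\mathsf b_e$ and $\mathsf c_e$ are smooth functions of $(x,e)$. Near infinity, $\mathsf b_e$ is independent of $x$ and $\mathsf c_e=0$. Lemma 2.3 now gives the following.

**Lemma 4.2.** *The constraint map $\Phi:\mathcal E\times Z^0\to Y^{-1}\times Z^{-1}$ is smooth. The map $(e,k)\mapsto(g-\bar g,K)$ is continuous into $\mathcal A\times Z^0$.*

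The rest of this section shows that every Dini solution lies in the domain of $\Phi$. We begin with harmonic coordinates. Their $C^1$ regularity under a Dini condition is known [DK17], but we need simultaneous bounds in $H^s$.

**Lemma 4.3.** *Let $g$ be a metric on $\mathbb R^n$ such that $g-I\in H^s\cap\mathcal C$ is supported in $B_4$ and $\epsilon=\|g-I\|_{\mathcal C}$ is sufficiently small. Then there is a $C^1$ diffeomorphism $y$ of $\mathbb R^n$ with $g$-harmonic components such that*
$$\|\partial y-I\|_{\mathcal C}\lesssim\epsilon,\qquad\|\partial y-I\|_{H^s}\lesssim\|g-I\|_{H^s}.$$

*Proof:* Let $h=\sqrt{\det g}\,g^{-1}-I$ and $\mathcal R=\nabla\Delta^{-1}\operatorname{div}$. The operator $\mathcal R$ is bounded on $H^s$. It is also bounded in the norm of $\mathcal C$ on functions supported in $B_4$, since its low-frequency part maps $L^2$ to bounded Lipschitz functions.

Put $V_0=\nabla x^a$ and $V_{l+1}=-\mathcal R(hV_l)$. Then $\|V_l\|_{\mathcal C}\lesssim(C\epsilon)^l$ and $\|V_1\|_{H^s}\lesssim\|h\|_{H^s}$. For $l\ge1$, the Moser estimate gives
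$$\|V_{l+1}\|_{H^s}\le C\epsilon\|V_l\|_{H^s}+C(C\epsilon)^l\|h\|_{H^s}.$$
Hence $\sum_{l\ge1}V_l$ converges in both norms. The field $\sum_{l\ge0}V_l$ is a gradient $\nabla y^a$, and $\operatorname{div}((I+h)\nabla y^a)=0$. The map $y$ is a diffeomorphism because $\partial y$ is uniformly close to $I$. $\square$

**Lemma 4.4.** *In the setting of Lemma 4.3, suppose that $R=|K|^2-\tau^2$ on $B_3$. Let $\gamma_{ab}$ be the components of $g$ in the coordinates $y$. If $\epsilon$ is sufficiently small, then*
$$\|1_{B_1}\partial\gamma\|_{\mathcal M}^2+\|1_{B_1}K\|_{\mathcal M}^2\lesssim\epsilon+\|1_{B_3}\tau\|_{\mathcal M}^2.$$

*Proof:* As a function of $x$, the matrix $\gamma-I$ lies in $H^1\cap\mathcal C$, with $\mathcal C$ norm $O(\epsilon)$. The same is true of $w=\log\sqrt{\det\gamma}$. Let $B$ be a ball of radius $r=2^{-j}\le1/2$ centred in $B_2$, and let $\chi(x)$ be a standard cutoff equal to $1$ on $B$ and supported in $2B$.

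In the coordinates $y$ we have $\gamma^{ab}\Gamma^c_{ab}=0$ and $\Gamma^c_{bc}=\partial_bw$. So (4.1) with $f=\chi^2\exp(-w)$ reads
$$\int\chi^2(|K|^2-\tau^2)\,dy=\int\gamma^{ab}\partial_aw\,\partial_b\chi^2\,dy+\int\chi^2\gamma^{ab}\big(\Gamma^c_{ad}\Gamma^d_{bc}-\partial_aw\,\partial_bw\big)dy.\tag{4.4}$$
Expanding the Christoffel symbols and the harmonic condition gives
$$\gamma^{ab}\Gamma^c_{ad}\Gamma^d_{bc}=-\tfrac14|\partial\gamma|^2+\tfrac12\partial_d\gamma_{ca}\partial_c\gamma_{da}+O(\epsilon)|\partial\gamma|^2,\qquad\partial_c\gamma_{ca}=\partial_aw+O(\epsilon)|\partial\gamma|.$$
The last integrand in (4.4) is therefore at most
$$\chi^2\Big(-\big(\tfrac14-C\epsilon\big)|\partial\gamma|^2+\tfrac12J\Big),\qquad J=\partial_d\gamma_{ca}\partial_c\gamma_{da}-\partial_c\gamma_{ca}\partial_d\gamma_{da}.$$
Since $J$ is a sum of Jacobians, integration by parts gives
$$\Big|\int\chi^2J\,dy\Big|\lesssim r^{-1}\int\chi\,|\gamma-(\gamma)_{2B}|\,|\partial\gamma|\,dx.$$

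In the coordinates $x$, the first term on the right of (4.4) is $\int A^{il}\partial_iw\,\partial_l\chi^2\,dx$, where $A=g^{-1}\det(\partial y)$ and $\|A-I\|_{\mathcal C}\lesssim\epsilon$. Replacing $A$ by $(A)_{2B}$ produces an error of the same form as the last display. By Cauchy–Schwarz, the two errors together are at most
$$\tfrac1{16}\int\chi^2|\partial\gamma|^2\,dy+C\epsilon^2r^{n-2}\omega_j.$$
What remains is a bounded combination of the integrals $\int w\,\partial^2\chi^2\,dx$. Splitting $w$ into Littlewood–Paley pieces bounds these by
$$r^{n-2}\|w\|_{\mathcal B^0}\Big(\sum_{i\le j}2^{2(i-j)}\omega_i+\sum_{i>j}2^{j-i}\omega_i\Big)\lesssim\epsilon\,r^{n-2}\omega_j.$$
Altogether,
$$\int_B\big(|\partial\gamma|^2+|K|^2\big)\lesssim\epsilon\,r^{n-2}\omega_j+\int_{2B}\tau^2.\qquad\square$$

**Theorem 4.5.** *Let $(g,K)$ be Dini and AE of class $H^s_\delta$, with $s\ge1$ and $\delta\in(2-n,0)$. Suppose that $R=|K|^2-\tau^2$. Then, for a suitable modulus and a suitable $\rho\in(\delta,0)$, the metric $g$ is admissible and $K\in Z^0$.*

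*Proof:* Let $\omega$ and $\rho_0\in(\delta,0)$ be as in Definition 2.2. Choose $l_m$ with $\sum_{i\ge l_m}\omega_i\le4^{-m}$, and put
$$\omega'_j=\omega_j+\sum_m2^m\omega_{j+l_m}.$$
This is a modulus, and $\omega_{j+l_m}\le2^{-m}\omega_j'$.

Given a point $x_0$, choose coordinates with $g(x_0)=I$. For a fixed cutoff $\zeta$, the functions $\zeta\cdot(g(x_0+2^{-l_m}\cdot)-I)$ tend to zero in the $\mathcal C$ norm of $\omega'$. This follows from the last inequality for the high frequencies, and from continuity of $g$ for the low frequencies. On far cells, $g-I$ has $\mathcal C$ norm $O(r_\nu^{\rho_0})$.

We can therefore choose a system of cells in each of which Lemmas 4.3 and 4.4 apply with the modulus $\omega'$. To do so, we scale the metric by a constant and cut off $g-I$ outside $B_3$. Let $y_\nu$ be the resulting harmonic coordinates, and put
$$\theta_\nu=dy_\nu^a\otimes\partial/\partial x^a,\qquad\theta=\sum_\nu\chi_\nu\theta_\nu.$$
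Each $\theta_\nu$ is within $1/2$ of $I$ in the operator norm of $g$, so $\theta$ is a coframe. By Lemma 4.3, $\theta-I\in H^s_\delta\cap\mathcal C_{\rho_0}$.

Let $\nabla$ act by the connection of $g$ on $T^*M$ and by $D$ on $E$. Since $\sum d\chi_\nu=0$,
$$\nabla\theta=\sum_\nu\Big[\chi_\nu\nabla dy_\nu^a\otimes\frac{\partial}{\partial x^a}+\chi_\nu\,dy_\nu^a\otimes D\frac{\partial}{\partial x^a}+d\chi_\nu\otimes(\theta_\nu-I)\Big].$$
The middle term is bounded and vanishes on far cells. The last is $O(r_\nu^{\rho_0-1})$. In the first term, $\nabla dy^a=-\Gamma^a_{bc}\,dy^b\,dy^c$ is controlled by $\partial\gamma$. Thus Lemma 4.4 shows that $\nabla\theta$ and $K$ lie in $\mathcal M_{\rho-1}$ for every $\rho\in(\rho_0/2,0)$.

Let $\theta^\dagger$ be the adjoint of $\theta:(TM,g)\to(E,\bar g)$, and set
$$e=(\theta\theta^\dagger)^{-1/2}\theta.$$
Then $g=e^*\bar g$, and $e-I\in H^s_\delta\cap\mathcal C_\rho$ by the composition estimates. Both metrics are parallel for $\nabla$, so $|d^De|\lesssim|\nabla e|\lesssim|\nabla\theta|$. Hence $d^De\in\mathcal M_{\rho-1}$.

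It remains to approximate by smooth fields. Pass to a modulus $\omega''\ge\omega'$ with $\omega_j'/\omega_j''\to0$. The series $\sum\chi_\nu(e-I)$ and $\sum\chi_\nu K$ converge in the relevant norms, so we may treat one term at a time. Mollify it in its chart, and note that mollification commutes with $d$. The mollifications converge in the Sobolev norms, and those of $\chi_\nu(e-I)$ also converge uniformly. They are bounded in the norms defined by $\omega'$, so they converge in those defined by $\omega''$. Hence $e\in\mathcal E$ and $K\in Z^0$. $\square$

## 5. The York Decomposition

For a section $X$ of $E$, let $\mathsf L_eX$ be the trace-free symmetric part of the matrix $\langle D_{e_a}X,\bar e_b\rangle$. The following result excludes decaying conformal Killing fields. In Section 7 it will also exclude decaying elements of the cokernel of the linearized constraints.

**Proposition 5.1.** *Let $e\in\mathcal E$, and let $\xi=(N,X)\in H^1_{\delta'}$ with $\delta'<0$. Suppose that for some nonnegative $m\in\mathcal M_{\rho-1}$ we have $|\mathsf L_eX|\le m|\xi|$ and*
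$$\Big|\int dN\big(\mathsf t(d^D\dot e)\big)\,dV_g\Big|\le\int\big(m|\dot e||D\xi|+m|D\dot e||\xi|+m^2|\dot e||\xi|\big)\,dV_g\tag{5.1}$$
*for all smooth, compactly supported $E$-valued 1-forms $\dot e$. Then $\xi=0$.*

*Proof:* We use two inequalities on a bounded, connected Lipschitz domain $\mathcal O\subset\mathbb R^n$ with $n\ge3$.

- Nečas's inequality [Ne66] states that $\|f-(f)_{\mathcal O}\|_{L^2}\lesssim\|\partial f\|_{H^{-1}}$.
- The conformal Korn inequality [Re70] bounds the $H^1$ distance from $X$ to the Euclidean conformal Killing fields by the $L^2$ norm of the trace-free symmetric part of $\partial X$. These fields are polynomials of degree at most $2$.

Rescale to $\mathcal O$ in one of two ways. Either map a ball of small radius $r$ about $x_0$ to the unit ball, using coordinates with $e_a(x_0)=\partial_a$, or map $\{r<|x|<4r\}$ to $\{1<|x|<4\}$ for large $r$. Both hypotheses are preserved if $m$ is rescaled to $rm$.

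After rescaling, $e_a-\partial_a$, the coefficients of $D$, and $[rm1_{\mathcal O}]$ are bounded by a number $\eta(r)$. On balls $\eta(r)\to0$ as $r\to0$, by (2.2), and on annuli $\eta(r)=O(r^\rho)$. By Lemma 2.1(1), the trace-free symmetric part of $\partial X$ has $L^2$ norm $O(\eta)\|\xi\|_{H^1(\mathcal O)}$, and
$$\Big|\int(\partial_a\dot e^a_b-\partial_b\dot e^a_a)\,\partial_bN\,dx\Big|\lesssim\eta\,\|\dot e\|_{H^1}\|\xi\|_{H^1(\mathcal O)}$$
for $\dot e\in C_c^\infty(\mathcal O)$. The latter bounds $\partial_a\partial_bN-\delta_{ab}\Delta N$ in $H^{-1}(\mathcal O)$. Taking the trace, it also bounds $\partial^2N$.

The two inequalities now give a polynomial $p$ of degree at most $2$ with $\|\xi-p\|_{H^1(\mathcal O)}\lesssim\eta\|\xi\|_{H^1(\mathcal O)}$. For small $\eta$ this implies
$$\|\xi-p\|_{H^1(\mathcal O)}\lesssim\eta\|p\|_{H^1(\mathcal O)}.\tag{5.2}$$

On an end, let $p_j$ be the polynomial obtained for $r=2^j$, written in unscaled coordinates. Put
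$$|p|_j=\sum_\beta2^{j|\beta|}|\partial^\beta p(0)|.$$
This norm is nondecreasing in $j$. It is equivalent to the rescaled $H^1$ norm on the $j$-th annulus, and on its overlap with the next one. Applying (5.2) on the overlap gives
$$|p_{j+1}-p_j|_{j+1}\lesssim2^{j\rho}\big(|p_j|_j+|p_{j+1}|_{j+1}\big).$$
Hence $|p_j|_j\le(1+C2^{j\rho})|p_{j+1}|_{j+1}$ for large $j$. The product of these factors converges, while $|p_j|_j\to0$ because $\delta'<0$. Thus $p_j=0$ for all large $j$, and $\xi$ vanishes near infinity.

Suppose that the largest open set on which $\xi$ vanishes is not $M$. Then some boundary point $x_0$ of this set is touched by a coordinate ball contained in it. After rescaling about $x_0$, the field $\xi$ vanishes on a subball of $\mathcal O$ whose radius is independent of $r$. Norms on polynomials of degree at most $2$ are equivalent, so (5.2) gives $\|p\|\lesssim\eta\|p\|$. For small $r$ this forces $p=0$. Then $\xi=0$ near $x_0$, a contradiction. $\square$

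We identify vector fields with sections of $E$ by means of $e$. The conformal Killing operator $\mathbb LX$ is then twice the trace-free symmetric part of $\langle D_{e_a}X+\Omega_aX,\bar e_b\rangle$. The vector Laplacian is $\Delta_{\mathbb L}=\operatorname{div}\mathbb L$.

**Theorem 5.2.** *Let $g=e^*\bar g$ with $e\in\mathcal E$. Then $\Delta_{\mathbb L}$ is an isomorphism $Y^1\to Y^{-1}$. Every trace-free symmetric tensor $S\in Y^0$ can be written uniquely as $S=\sigma+\mathbb LX$, with $X\in Y^1$ and $\sigma\in Y^0$ transverse-traceless. The same holds with $H^k_{\delta'-1+k}$ in place of $Y^k$, for any $\delta'\in(2-n,0)$.*

*Proof:* The form $\int\langle\mathbb LW,\mathbb LX\rangle\,dV_g$ represents $-2\Delta_{\mathbb L}$. It defines an admissible operator with $F_1\in Y^0$. Indeed, $\Omega\in Y^0$, and the trace-free symmetric part of $\alpha\otimes\beta$ has squared norm at least $\frac12|\alpha|^2|\beta|^2$.

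By Proposition 3.4, an element $X$ of the kernel lies in $H^1_{(2-n)/2}$. It can therefore be used as a test field, which gives $\mathbb LX=0$. Then $|\mathsf L_eX|\lesssim|T||X|$, and Proposition 5.1 with $N=0$ gives $X=0$. So $\Delta_{\mathbb L}$ is an isomorphism, and the decomposition follows by solving $\Delta_{\mathbb L}X=\operatorname{div}S$. $\square$

## 6. The Cantor–Brill Condition

For an admissible metric $g$, put
$$Q_g(f)=\int\big(c_n|df|^2+Rf^2\big)\,dV,\qquad\lambda_g=\inf_{0\ne f\in C_c^\infty}\frac{Q_g(f)}{\|f\|^2_{L^{2n/(n-2)}}}.$$
By (4.2) and Lemma 2.3, $Q_g$ is continuous on $H^1_{(2-n)/2}$, so the infimum may be taken over that space. If $\hat g=\phi^{4/(n-2)}g$, then $Q_{\hat g}(f)=Q_g(\phi f)$. Hence $\lambda_g$ is a conformal invariant.

By Proposition 3.4 and integration by parts, $\Delta:Y^1\to Y^{-1}$ is an isomorphism. If $u\in Y^1$ and $-\Delta u$ is a nonnegative locally integrable function, then $u\ge0$. To see this, test with the compactly supported function $(-u-\epsilon)_+$ and let $\epsilon\to0$.

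**Proposition 6.1.** *If $g$ is admissible and $\lambda_g>0$, there is a positive $\phi$ with $\phi-1\in Y^1$ such that $\phi^{4/(n-2)}g$ is scalar flat.*

*Proof:* By (4.2), $R\,dV\in Y^{-1}$, so we can solve $c_n\Delta w=R$ with $w\in Y^1$. The conformal factor $\exp w$ produces an admissible metric $\hat g$ with scalar curvature $-c_n|dw|_{\hat g}^2$. We may therefore assume that $R=-F$, where $F\ge0$ is a sum of products of two elements of $Z^0$.

The operator $-c_n\Delta-F$ is admissible. An element $u$ of its kernel satisfies $Q_g(u)=0$, and so vanishes because $\lambda_g>0$. Hence we can solve $(-c_n\Delta-F)u=F$ in $Y^1$. The function $\phi=1+u$ satisfies $-c_n\Delta\phi+R\phi=0$.

For $0<c<1$, test this equation with the compactly supported function $f=(c-\phi)_+$. The result is
$$Q_g(f)=-c\int Ff\,dV\le0.$$
Thus $f=0$, and $\phi\ge1$. $\square$

**Theorem 6.2.** *Let $g$ be admissible, and let $\sigma\in Z^0$ be transverse-traceless. Equation (1.3) has a positive solution $\phi\in C^0\cap H^1_{\rm loc}$ tending to $1$ at infinity if and only if $\lambda_g>0$. The solution is unique, and $\phi-1\in Y^1$.*

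*Proof:* If $\phi$ is a solution, then $\phi^{4/(n-2)}g$ has nonnegative scalar curvature and is uniformly equivalent to $\bar g$. The Sobolev inequality gives $\lambda_g>0$.

Conversely, suppose that $\lambda_g>0$. By Proposition 6.1 and the conformal covariance of (1.3), we may assume that $R=0$. Put $f(u)=(1+u)^{-q}$ and
$$\mathcal G(u)=(-c_n\Delta)^{-1}\big(|\sigma|^2f(u)\big),\qquad u_+=\mathcal G(0).$$
If $u\in Y^1$ and $0\le u\le u_+$, the maximum principle gives $0\le\mathcal G(u)\le u_+$. Moreover,
$$\|\mathcal G(u)\|_{Y^1}\lesssim\|\sigma\|_{Z^0}\|f(u)\sigma\|_{Z^0}.$$

Write $\sigma=\sigma_1+\sigma_2$, with $\sigma_1\in C_c^\infty$ and $\|\sigma_2\|_{Z^0}\le\epsilon$. Lemma 2.1(3) and the Moser estimate give
$$\|f(u)\sigma_2\|_{Z^0}\le C\epsilon\big(1+\|u\|_{H^s_\delta}\big),$$
where $C$ depends on $\sup u_+$ but not on $u$. Interpolating between $L^2$ and $H^s$ near the support of $\sigma_1$ gives
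$$\|f(u)\sigma_1\|_{Z^0}\le C_\epsilon+\epsilon\|u\|_{H^s_\delta}.$$
So for $\epsilon$ small and $L$ large, $\mathcal G$ preserves the closed convex set
$$\{u\in Y^1:0\le u\le u_+,\ \|u\|_{Y^1}\le L\}.$$
It is continuous there by Lemma 2.3. The same splitting, with Lemma 2.3(3), shows that its image is precompact. Schauder's theorem gives a fixed point $u$, and $\phi=1+u$ solves (1.3).

Finally, let $\phi_1$ and $\phi_2$ be two solutions. Test the difference of their equations with $(\phi_1-\phi_2-\epsilon)_+$. Since $\phi^{-q}$ is decreasing, this gives $\phi_1\le\phi_2+\epsilon$. Uniqueness follows by symmetry. $\square$

**Corollary 6.3.** *Let $s\ge1$ and $\delta\in(2-n,0)$. The maximal Dini solutions of (1.1) of class $H^s_\delta$ are exactly the pairs $(\phi^{4/(n-2)}g,\phi^{-2}\sigma)$ obtained from Theorem 6.2, as the modulus and $\rho$ vary.*

*Proof:* Each such pair is a maximal Dini solution, by Lemma 2.3. Conversely, by Theorem 4.5, a maximal Dini solution is itself a pair $(g,\sigma)$ to which Theorem 6.2 applies, and it solves (1.3) with $\phi=1$. $\square$

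The next result shows that these solutions are not subcritical solutions written in poor coordinates. Its conclusion is invariant under bi-Lipschitz changes of coordinates.

**Proposition 6.4.** *Let $1\le s<n/2$ and $0<\beta\le1/4$, and put $p_0=2+2(s-1)/(1-\beta)$. There is a maximal Dini solution of class $H^s_\delta$ on $\mathbb R^n$, with Hölder continuous metric, such that $K\notin L^p_{\rm loc}$ for every $p>p_0$.*

Note that $p_0<n$ when $\beta$ is small, and that $p_0=2$ when $s=1$.

*Proof:* Take $\omega_j=2^{-2\beta j}$. The symbol of the Euclidean projection onto transverse-traceless tensors becomes a polynomial after multiplication by the fourth power of the length of the frequency. So there is a nonzero transverse-traceless tensor $\sigma_0\in C_c^\infty(B_1)$. For small $r$ put $d=r^{(n-2s+2\beta)/n}$, so that $r\ll d\ll1$, and let
$$\sigma_r(x)=r^{\beta-1}\sum_{z\in d\mathbb Z^n\cap B_1}\sigma_0\big((x-z)/r\big).$$

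The summands have disjoint supports. Hence $\|\sigma_r\|_{H^l}\lesssim r^{s-1-l}$ for integers $l\ge0$, and $\sigma_r$ is bounded in $H^{s-1}$ by interpolation. On a ball of radius $t\le1$, the mean of $|\sigma_r|^2$ is at most a constant times
$$r^{2\beta-2}\ \ (t\le r),\qquad r^{2\beta-2}(r/t)^n\ \ (r\le t\le d),\qquad r^{2s-2}\ \ (t\ge d).$$
Each of these is at most $t^{2\beta-2}$, so $\sigma_r$ is bounded in $Z^0$. On the other hand, for $p>p_0$,
$$\|\sigma_r\|_{L^p}^p\approx r^{2s-2-(1-\beta)(p-2)}\to\infty.$$

Apply Baire's theorem in the Banach space of transverse-traceless tensors in $Z^0$ supported in $\overline{B_2}$. It gives a tensor $\sigma$ that lies in no $L^p$ with $p>p_0$. Theorem 6.2, applied to $\sigma$ and the Euclidean metric, gives the solution. The conformal factor is Hölder continuous because it lies in $\mathcal B^0$. $\square$

## 7. Approximation by Smooth Solutions

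When $\tau$ is not constant, the linearization of the conformal equations may have a cokernel. We remove it by finitely many compactly supported variations that leave the mean curvature unchanged.

**Proposition 7.1.** *Let $(e,k)\in\mathcal E\times Z^0$, and write $\Phi'$ for the derivative of $\Phi$ at this point. There are a closed subspace $\mathcal X\subset Y^1\times Z^1$ and a finite-dimensional space $\mathcal F$ of pairs $(\dot e,\dot k)\in C_c^\infty$ with $\operatorname{tr}\dot k=0$ such that*
$$\big((v,W),(\dot e,\dot k)\big)\mapsto\Phi'\big(ve+\dot e,\ \dot k-\mathsf L_eW\big)$$
*is an isomorphism from $\mathcal X\times\mathcal F$ onto $Y^{-1}\times Z^{-1}$.*

*Proof:* Let $\mathcal P(v,W)=\Phi'(ve,-\mathsf L_eW)$. Since $\mathsf t(dv\wedge e)=(1-n)\nabla v$, formula (4.3) shows that $\mathcal P$ has principal form
$$\int\big[2(n-1)\langle dv,dN\rangle_g+\langle\mathsf L_eW,\mathsf L_eX\rangle\big]\,dV_g.$$
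The other terms have the schematic forms
$$vT\,dN,\qquad vk\,DX,\qquad U\,D(v,W)\,\xi,\qquad vUU\xi,\qquad v\,\mathsf c'N,$$
with coefficients smooth in $(x,e)$ and with $\mathsf c'$ compactly supported. Thus Proposition 3.4(2) applies on $Y^1\times Z^1$. The range of $\mathcal P$ is the annihilator of the finite-dimensional space $\ker\mathcal P^*\subset H^1_\delta$.

Suppose that $\xi\in\ker\mathcal P^*$ annihilates $\Phi'(\dot e,\dot k)$ for all $(\dot e,\dot k)\in C_c^\infty$ with $\operatorname{tr}\dot k=0$. Varying $k$ in (4.3) gives $|\mathsf L_eX|\le C|U||\xi|$ almost everywhere. Varying $e$ gives (5.1) with $m=C(|U|+\zeta)$, where $\zeta$ is a compactly supported cutoff. By Proposition 5.1, $\xi=0$.

These variations therefore map onto the dual of $\ker\mathcal P^*$. Choose $\mathcal F$ so that it maps isomorphically onto this dual, and let $\mathcal X$ be a closed complement of the kernel of $\mathcal P$. $\square$

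**Theorem 7.2.** *Let $s\ge1$ and $\delta\in(2-n,0)$, and let $(g,K)$ be a Dini AE solution of (1.1) of class $H^s_\delta$. There are smooth solutions $(g_i,K_i)$, AE of class $H^t_\delta$ for every $t$, such that*
$$\|g_i-g\|_{H^s_\delta}+\|g_i-g\|_{L^\infty}+\|K_i-K\|_{H^{s-1}_{\delta-1}}\to0.$$
*If $\tau\in H^t_{\delta-1}$ for every $t$, they can be chosen with mean curvature $\tau$. In particular, they can be chosen maximal if $(g,K)$ is maximal.*

*Proof:* By Theorem 4.5, the solution is represented by a pair $(e,k)\in\mathcal E\times Z^0$ with $\Phi(e,k)=0$. By the definition of these spaces, there are pairs $(e_i,k_i)\to(e,k)$ with $e_i-I$ and $k_i$ in $C_c^\infty$. If $\tau\in H^t_{\delta-1}$ for every $t$, we approximate only the trace-free part of $k$ in this way and keep $\operatorname{tr}k_i=\tau$.

For $(e',k')$ near $(e,k)$, and for small $(v,W)\in\mathcal X$ and $(\dot e,\dot k)\in\mathcal F$, put
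$$\hat e=(1+v)(e'+\dot e),\qquad\hat k=k'+\dot k-\mathsf L_{e'+\dot e}W.$$
By Lemma 4.2, $\Phi(\hat e,\hat k)$ is a smooth function of all these variables. At the base point it vanishes, and its derivative in $(v,W,\dot e,\dot k)$ is the isomorphism of Proposition 7.1.

For large $i$, the implicit function theorem with $(e',k')=(e_i,k_i)$ gives solutions of $\Phi(\hat e_i,\hat k_i)=0$ that converge to $(e,k)$ in $\mathcal E\times Z^0$. They satisfy $\operatorname{tr}\hat k_i=\operatorname{tr}k_i$. By Lemma 4.2, the corresponding pairs $(g_i,K_i)$ converge as claimed. By Lemma 7.3 below, they are of class $H^t_\delta$ for every $t$. $\square$

It remains to prove that the corrections are smooth.

**Lemma 7.3.** *Let $\tilde e$ be a smooth coframe equal to $I$ near infinity, and let $\tilde k\in H^t_{\delta-1}$ for every $t$. Suppose that $u=(v,W)\in Y^1\times Z^1$ satisfies $v>-1$ and*
$$\Phi\big((1+v)\tilde e,\ \tilde k-\mathsf L_{\tilde e}W\big)=0.$$
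*Then $u\in H^t_\delta$ for every $t$.*

*Proof:* Put $\hat k=\tilde k-\mathsf L_{\tilde e}W$, and define $\hat\pi$ and $\tilde\pi$ from $\hat k$ and $\tilde k$ as in Section 4. In terms of the smooth metric $\tilde e^*\bar g$, the constraints become
$$2(n-1)\Delta v=(1+v)\tilde R-(n-1)(n-4)\frac{|dv|^2}{1+v}-(1+v)^3\big(|\hat k|^2-(\operatorname{tr}\hat k)^2\big),$$
$$\operatorname{div}\mathsf L_{\tilde e}W=\operatorname{div}\tilde\pi+(1+v)^{-1}\,dv*\hat\pi,$$
where $*$ denotes a fixed bilinear contraction.

In each cell this is a system $\partial(\tilde A\,\partial u)=F(x,u,\partial u)$, with $\tilde A$ smooth and satisfying the Legendre–Hadamard condition. We have $|F|\lesssim m^2$, where $m=1+|u|+|\partial u|$ is bounded in $\mathcal M$. These bounds, and those that follow, are uniform over the cells. Since $u\in\mathcal M^1\subset\mathrm{BMO}$, we also have $\int_{B_r}|u|^2\lesssim r^{n-1/2}$ on all small balls.

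By Lemma 2.1(1) and (2.2),
$$\Big|\int_{B_r}Fz\Big|\le\eta(r)\|m\|_{L^2(B_r)}\|\partial z\|_{L^2(B_r)}\qquad\text{for }z\in H^1_0(B_r),$$
where $\eta(r)\to0$ as $r\to0$. Compare $u$ on $B_r$ with the solution of the homogeneous frozen-coefficient system having the same boundary values. For $0<\kappa<1$ this gives
$$\int_{B_{\kappa r}}|\partial u|^2\le C\big(\kappa^n+\eta(r)^2+r^2\big)\int_{B_r}|\partial u|^2+Cr^{n-1/2}.$$
Campanato's iteration lemma [Gi83, Ch. III] yields $\int_{B_r}|\partial u|^2\lesssim r^{n-1/2}$. Hence $\int_{B_r}|F|\lesssim r^{n-1/2}$, so $F$ lies locally in the Zygmund space of order $-1/2$. Elliptic regularity gives $u\in C^{1,1/2}$, and Schauder estimates then bound all derivatives of $u$ on $B_2$.

On a far cell we can now write $F=b\cdot\partial u+f$. All derivatives of $b$ are uniformly bounded, and $f$ consists of rescaled terms $\partial\tilde k$ and $(1+v)^3\,\tilde k*\tilde k$. Linear interior estimates give, for integers $t\ge2$,
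$$\|u\circ\psi_\nu\|_{H^t(B_1)}\lesssim\|u\circ\psi_\nu\|_{L^2(B_2)}+r_\nu\|\tilde k\circ\psi_\nu\|_{H^t(B_2)}.$$
Squaring and summing with the weights $r_\nu^{-2\delta}$ completes the proof. $\square$

**Remark.** The hypothesis on $\tau$ cannot be omitted from Theorem 4.5. Let $f$ be compactly supported with $|df|<1$, smooth away from the origin, and equal to $|x|^3\sin(1/|x|)$ near it. The graph of $f$ in Minkowski space is a weak solution of (1.1) with a Hölder continuous $H^1$ metric. It satisfies $\int_{B_r}|K|^2\approx r^{n-2}$, so $K\notin\mathcal M$ for any modulus. We have not determined whether that hypothesis can be omitted from Theorem 7.2. Our arguments also do not cover metrics that are continuous but not Dini.
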